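\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\mZ{\mathbb{Z}}
\def\mQ{\mathbb{Q}}
\def\mP{\mathbb{P}}
\def\CO{{\mathcal O}}
\def\R{{\rm R}}
\def\Sym{{\rm Sym}}
\def\Spec{{\rm Spec}}
\def\GTI{{\rm GTI}}
\def\cm{{\rm cm}}
\def\Eu{{\rm Eu}}
\def\Lef{{\rm Lef}}
\def\wt#1{\widetilde{#1}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{ex}[theor]{Example}

\begin{document}

\title{A short proof of R\"ossler's singular Riemann-Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of R\"ossler's Riemann-Roch formula for proper and flat morphisms of noetherian schemes on which $2$ is invertible. No fixed point theorem is used.
\end{abstract}

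\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of \cite{Ro-Sing}, which extends the Adams-Riemann-Roch formula to morphisms with arbitrarily singular fibres.

We begin with the classical formula. For a noetherian scheme $T$, let $K^0(T)$ (resp. $K_0(T)$) be the Grothendieck group of vector bundles (resp. coherent sheaves) on $T$. For a vector bundle $H$, put $\psi^2(H):=\Sym^2(H)-\Lambda^2(H)$. For a proper morphism $f$, put $\R^\bullet f_*:=\sum_i(-1)^i\R^if_*$. If $f:Y\to S$ is smooth and projective and $S$ has an ample line bundle, then every vector bundle $V$ on $Y$ satisfies
$$
\psi^2(\R^\bullet f_*(V))=\R^\bullet f_*\Big(\big({\textstyle\sum_i}\Lambda^i(\Omega_f)\big)^{-1}\otimes\psi^2(V)\Big)
$$
in $K^0(S)_\mQ$ (see \cite[V, \S 7]{FL}). R\"ossler found a replacement for the factor $(\sum_i\Lambda^i(\Omega_f))^{-1}$ when $f$ is only proper and flat. To describe it, we need some notation.

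From now on, $S$ is a noetherian scheme on which $2$ is invertible and $f:Y\to S$ is proper and flat. Let $X:=Y\times_SY$ and let $I$ be the ideal of the diagonal, which we identify with $Y$. Let $\pi:\wt X\to X$ be the blow-up of $I$, with exceptional divisor $\phi:E\to Y$. Write
$$
J:=I\cdot\CO_{\wt X}=\CO(-E),\qquad N:=J|_E,\qquad \Gamma_n:=[I^n/I^{n+1}]\in K_0(Y)_\mQ.
$$
By Serre's theorems on the cohomology of ${\rm Proj}$ (see \cite[Cohomology of Schemes, Lemmas 14.2 and 14.3]{Stacks}), we have
\begin{equation}
I^n\stackrel{\sim}{\longrightarrow}\pi_*(J^n)\qquad\text{and}\qquad \R^a\pi_*(J^n)=0\ \text{ for all }a>0
\label{eqSerre}
\end{equation}
when $n$ is large, the arrow being the natural one. Let $\cm(f)\geq0$ be the least integer such that \eqref{eqSerre} holds for all $n\geq\cm(f)$. Let $\delta_0(f)\geq0$ be the least integer such that $(1-N)^{\delta_0(f)+1}$ annihilates $K_0(E)_\mQ$; it exists by Remark \ref{remTriv} below. Define numbers $s(k,j)$ and $E_j$ by
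$$
t(t-1)\cdots(t-k+1)=\sum_js(k,j)t^j,\qquad \frac{2}{e^t+1}=\sum_{j\geq0}E_j\frac{t^j}{j!},
$$
and for $\delta,\lambda\geq0$ put
$$
\GTI(f,\delta,\lambda):=\frac{(-1)^\lambda}{2}\sum_{j=0}^\delta E_j\sum_{k=0}^\delta\sum_{u=0}^k\frac{(-1)^{k-u}s(k,j)}{u!(k-u)!}\,\Gamma_{u+\lambda}+\sum_{k=0}^{\lambda-1}(-1)^k\Gamma_k.
$$

\begin{theor}[{R\"ossler \cite[Th. 1.1 and \S 6]{Ro-Sing}}]\label{theorMain}\leavevmode

{\rm (a)} The element $\GTI(f,\delta,\lambda)\in K_0(Y)_\mQ$ has the same value, denoted $\GTI(f)$, for all $\delta\geq\delta_0(f)$ and $\lambda\geq\cm(f)$.

{\rm (b)} Let $V$ be a vector bundle on $Y$ such that all the sheaves $\R^if_*(V)$ are locally free. Then, in $K_0(S)_\mQ$,
$$
\sum_i(-1)^i\psi^2(\R^if_*(V))=\R^\bullet f_*\big(\GTI(f)\otimes\psi^2(V)\big).
$$
\end{theor}

In \cite{Ro-Sing}, $S$ is also assumed to be separated. We shall not need this.

\medskip
{\bf Outline of the proof.} The element $\GTI(f)$ is the value which Euler's summation method assigns to the series $\Gamma_0-\Gamma_1+\Gamma_2-\cdots$. The right-hand side of (b) is therefore the Euler sum of $\sum_n(-1)^nc_n$, where $c_n:=\R^\bullet f_*(\Gamma_n\otimes\psi^2(V))$. This series telescopes. Indeed, let $(-1)^nb_n$ be the Lefschetz number of the exchange of the factors of $X$, acting on $I^n\otimes(V\boxtimes V)$. Then $c_n=b_n+b_{n+1}$, and $b_0$ is the left-hand side of (b). The Euler sum is equal to $b_0$ as soon as $b_n$ is a polynomial in $n$ for large $n$. We prove this last property on $\wt X$, by an induction on supports.

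\begin{ex}
Let $Y=\mP^1$ over a field and let $V=\CO(d)$. Then $c_n=2d-2n+1$, and the only polynomial solution of $b_n+b_{n+1}=c_n$ is $b_n=d+1-n$. Thus $b_0=d+1=\chi(Y,V)$.
\end{ex}

{\bf Structure of the article.} Section \ref{secEuler} contains the identities about Euler sums and section \ref{secInv} contains the induction on supports. Theorem \ref{theorMain} is proved in section \ref{secRR}. Apart from \eqref{eqSerre} and the K\"unneth formula, we use only the basic properties of coherent sheaves and their direct images.

\begin{rem}
The only earlier proof of Theorem \ref{theorMain} known to us is that of \cite{Ro-Sing}. It starts from Thomason's concentration theorem \cite{Thom}, which rests on the localisation sequence of higher equivariant $K$-theory and provides a unique local term on the fixed point scheme. The fixed point scheme of $\wt X$ is then identified, and its local term is computed from a closed formula for the sums $\sum_{k<n}(-1)^kk^j$. Part (a) is deduced from the uniqueness of the local term. None of these steps occurs below. The reason is that the induction which is needed in any case to define $\delta_0(f)$ (see \cite[Lemma 2.2 (c) (1)]{Ro-Sing}) can be run equivariantly on $\wt X$ at little extra cost, and this is enough to prove the theorem. We do not treat the further results of \cite{Ro-Sing}, on general involutions and on special classes of singularities.
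\end{rem}

\begin{rem}
The following ideas are taken from earlier work. Deriving Riemann-Roch from the permutation of the factors of a product is due to Nori \cite{Nori}. The use of the blow-up and of the powers of $I$, and the K\"unneth computation in Lemma \ref{lemKun}, come from \cite{Ro-Sing}. Proposition \ref{propNil} is an equivariant form of the classical argument behind Snapper's theorem on the polynomiality of Euler characteristics (see \cite[Ch. I]{Kleiman}); induction on supports is also a standard tool in proofs of concentration theorems.

The article \cite{Ro-Det} is close to this note in spirit. There R\"ossler treats the determinant of cohomology of a smooth and strongly projective morphism without invoking Thomason's theorem, by means of quotient schemes and Ducrot's generalised Deligne pairing. The coefficients of the Euler transform already appear in \cite[Th. 1.1]{Ro-Det}. For fixed point formulae on singular schemes under projectivity assumptions, see \cite{BFQ}, \cite{Quart} and \cite{FT}.
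\end{rem}

\section{The correction factor as an Euler sum}
\label{secEuler}

Let $c=(c_n)_{n\geq0}$ be a sequence in a $\mQ$-vector space. Define the sequence $Dc$ by $(Dc)_n:=c_n-c_{n+1}$, so that $(D^kc)_n=\sum_{u=0}^k(-1)^u\binom ku c_{n+u}$. For $\delta,\lambda\geq0$, let
$$
\Eu_{\delta,\lambda}(c):=\sum_{n=0}^{\lambda-1}(-1)^nc_n+(-1)^\lambda\sum_{k=0}^\delta\frac{(D^kc)_\lambda}{2^{k+1}}.
$$
In words, we keep the first $\lambda$ terms of $\sum_n(-1)^nc_n$ and replace the tail by the first $\delta+1$ terms of its Euler transform.

\begin{lemma}\label{lemEuler}\leavevmode

{\rm (a)} If $c_n=b_n+b_{n+1}$ for all $n\geq0$, then
$$\Eu_{\delta,\lambda}(c)=b_0-(-1)^\lambda\,2^{-\delta-1}(D^{\delta+1}b)_\lambda.$$

{\rm (b)} If $(D^{\delta+1}c)_\lambda=0$, then $\Eu_{\delta+1,\lambda}(c)=\Eu_{\delta,\lambda}(c)=\Eu_{\delta,\lambda+1}(c)$.

{\rm (c)} We have $\GTI(f,\delta,\lambda)=\Eu_{\delta,\lambda}(\Gamma)$ for all $\delta,\lambda\geq0$.
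\end{lemma}

\begin{proof}
(a) The first sum in $\Eu_{\delta,\lambda}(c)$ telescopes to $b_0-(-1)^\lambda b_\lambda$. Since $c=2b-Db$, we have $2^{-k-1}D^kc=2^{-k}D^kb-2^{-k-1}D^{k+1}b$, so the second sum telescopes to $b_\lambda-2^{-\delta-1}(D^{\delta+1}b)_\lambda$.

(b) The first equality is clear. For the second, define $b$ by $b_0:=0$ and $b_{n+1}:=c_n-b_n$. By (a), the difference $\Eu_{\delta,\lambda+1}(c)-\Eu_{\delta,\lambda}(c)$ is $(-1)^\lambda2^{-\delta-1}$ times
$$(D^{\delta+1}b)_{\lambda}+(D^{\delta+1}b)_{\lambda+1}=(D^{\delta+1}c)_\lambda=0.$$

(c) Comparing the coefficients of $t^j$ in $e^{t\log(1+z)}=\sum_k\binom tkz^k$ gives $\log(1+z)^j/j!=\sum_ks(k,j)z^k/k!$. Hence
$$
\sum_k\Big(\sum_jE_js(k,j)\Big)\frac{z^k}{k!}=\frac{2}{e^{\log(1+z)}+1}=\frac{1}{1+z/2}
$$
in $\mQ[[z]]$. As $s(k,j)=0$ for $j>k$, we get $\sum_{j=0}^\delta E_js(k,j)=k!\,(-1/2)^k$ for $k\leq\delta$. The first term of $\GTI(f,\delta,\lambda)$ is thus
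$$
(-1)^\lambda\sum_{k=0}^\delta\frac1{2^{k+1}}\sum_{u=0}^k(-1)^u\binom ku\Gamma_{\lambda+u}=(-1)^\lambda\sum_{k=0}^\delta\frac{(D^k\Gamma)_\lambda}{2^{k+1}},
$$
as required.
\end{proof}

\section{Line bundles on a scheme with an involution}
\label{secInv}

Let $T$ be a noetherian scheme and let $\sigma$ be an automorphism of $T$ with $\sigma^2={\rm Id}$. An {\it equivariant sheaf} is a quasi-coherent sheaf $F$ with additive maps $\sigma:F(U)\to F(\sigma U)$, for $U$ open, which are compatible with restriction and satisfy $\sigma^2={\rm Id}$ and $\sigma(ax)=\sigma(a)\sigma(x)$ for $a\in\CO_T(U)$ and $x\in F(U)$. Let $K_0(T,\sigma)$ be the Grothendieck group of equivariant coherent sheaves. Equivariant line bundles act on it by tensor product. A subset of $T$ is {\it stable} if $\sigma$ preserves it.

\begin{prop}\label{propNil}
Let $M$ be an equivariant line bundle on $T$. Suppose that every point $t\in T$ with $\sigma(t)=t$ has a stable open neighbourhood on which $M$ is generated by a $\sigma$-invariant section. Then $1-M$ acts nilpotently on $K_0(T,\sigma)$.
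\end{prop}

Here $\sigma(t)=t$ is an equality in the topological space of $T$; the action on the residue field of $t$ may be non-trivial.

\begin{proof}
For a stable closed subset $Z$, let $K_Z\subseteq K_0(T,\sigma)$ be the subgroup generated by the equivariant coherent sheaves supported in $Z$. We shall show that if $Z\neq\emptyset$, there is a stable open set $U$ meeting $Z$ such that
\begin{equation}
(1-M)K_Z\subseteq K_{Z\setminus U}.
\label{eqDrop}
\end{equation}
This is sufficient. Indeed, starting from $Z=T$ we obtain a strictly decreasing chain of stable closed subsets, which reaches $\emptyset$ because $T$ is noetherian, and $K_\emptyset=0$.

We first find a stable open set $U$ meeting $Z$ such that, for every equivariant coherent sheaf $F$ supported in $Z$, there is an equivariant isomorphism
\begin{equation}
F|_U\simeq(M\otimes F)|_U.
\label{eqIso}
\end{equation}
If $Z$ contains a point $t$ with $\sigma(t)=t$, we take the neighbourhood given by the hypothesis and multiply by the invariant generator. Otherwise, let $C$ be an irreducible component of $Z$. Its generic point is moved by $\sigma$, so $\sigma C\neq C$. Choose an open neighbourhood $U_0$ of this generic point which meets no other component of $Z$ and on which $M$ has a generator $m$. Then $\sigma U_0\cap Z\subseteq\sigma C$ is disjoint from $U_0$, so $F$ vanishes on $U_0\cap\sigma U_0$. Multiplication by $m$ on $U_0$ and by $\sigma(m)$ on $\sigma U_0$ therefore glue to an equivariant isomorphism \eqref{eqIso} on $U:=U_0\cup\sigma U_0$.

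Let $j:U\to T$ be the inclusion. By \eqref{eqIso}, both $F$ and $M\otimes F$ map equivariantly to the quasi-coherent sheaf $j_*(F|_U)$. The sum $H$ of their images is an equivariant coherent sheaf supported in $Z$. The maps $F\to H$ and $M\otimes F\to H$ are isomorphisms over $U$, so their kernels and cokernels are supported in $Z\setminus U$. Hence $[F]\equiv[H]\equiv[M\otimes F]$ modulo $K_{Z\setminus U}$, which proves \eqref{eqDrop}.
\end{proof}

\begin{rem}\label{remTriv}
Take $\sigma={\rm Id}$, give sheaves the trivial action, apply the proposition and then forget the action. We find that $1-M$ acts nilpotently on $K_0(T)$ for every line bundle $M$. In particular, $\delta_0(f)$ exists.
\end{rem}

Suppose now that $g:T\to S$ is a proper morphism with $g\circ\sigma=g$. If $F$ is an equivariant coherent sheaf, then $\sigma$ acts $\CO_S$-linearly on the coherent sheaves $\R^ig_*(F)$. Since $2$ is invertible on $S$, taking the eigensheaves $(\cdot)_+$ and $(\cdot)_-$ for the eigenvalues $1$ and $-1$ is exact. The Lefschetz number
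$$
\Lef_T(F):=\sum_i(-1)^i\big([\R^ig_*(F)_+]-[\R^ig_*(F)_-]\big)
$$
thus defines a homomorphism $K_0(T,\sigma)\to K_0(S)_\mQ$. It changes sign when the action of $\sigma$ on $F$ is multiplied by $-1$.

\section{The Riemann-Roch formula}
\label{secRR}

\begin{proof}[Proof of Theorem \ref{theorMain} (a)]
Let $n\geq\cm(f)$. Apply $\R\pi_*$ to the exact sequence $0\to J^{n+1}\to J^n\to N^{\otimes n}\to0$. By \eqref{eqSerre}, we get $\Gamma_n=\R^\bullet\phi_*(N^{\otimes n})$. Hence
$$
(D^{\delta+1}\Gamma)_\lambda=\R^\bullet\phi_*\big((1-N)^{\delta+1}\otimes N^{\otimes\lambda}\big)=0
$$
for all $\delta\geq\delta_0(f)$ and $\lambda\geq\cm(f)$. We conclude by Lemma \ref{lemEuler} (b) and (c).
\end{proof}

Let $\sigma$ be the involution of $X$ which exchanges the two projections $p_1,p_2:X\to Y$. It is the identity on the diagonal. In particular it preserves $I$, so it lifts to an involution of $\wt X$, again written $\sigma$. The ideals $I^n$ and $J^n$ are equivariant subsheaves of the structure sheaves. We shall use the following fact twice.

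\begin{itemize}
\item[$(*)$] Let $U=\Spec(A)$ be an open subscheme of $Y$ lying over an open affine subscheme of $S$. On the stable open set $U\times_SU$, the ideal $I$ is generated by the functions $\partial a:=a\otimes1-1\otimes a$, for $a\in A$, and $\sigma(\partial a)=-\partial a$.
\end{itemize}

Let $M$ be the line bundle $J$, with the action of $\sigma$ multiplied by $-1$.

\begin{lemma}\label{lemM}
The element $1-M$ acts nilpotently on $K_0(\wt X,\sigma)$.
\end{lemma}

\begin{proof}
Let $t\in\wt X$ satisfy $\sigma(t)=t$. Then $p_1(\pi(t))=p_2(\pi(t))$, so $\pi(t)\in U\times_SU$ for some $U$ as in $(*)$. The $\partial a$ are invariant sections of $M$ over $\pi^{-1}(U\times_SU)$, and they generate it. Since $M$ is a line bundle, one of them generates it at $t$, and the open set on which this section generates $M$ is stable. So Proposition \ref{propNil} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorMain} (b)]
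Let $W:=p_1^*(V)\otimes p_2^*(V)$, with $\sigma$ acting by exchanging the factors. For $n\geq0$, put
$$
b_n:=(-1)^n\Lef_X(I^n\otimes W),\qquad c_n:=\R^\bullet f_*\big(\Gamma_n\otimes\psi^2(V)\big).
$$
By $(*)$, $\sigma$ acts on the $\CO_Y$-module $I^n/I^{n+1}$ by $(-1)^n$. The eigensheaves of $W|_Y=V\otimes V$ for $1$ and $-1$ are $\Sym^2(V)$ and $\Lambda^2(V)$. By the additivity of $\Lef_X$, we therefore have
\begin{equation}
b_n+b_{n+1}=(-1)^n\Lef_X\big((I^n/I^{n+1})\otimes W\big)=c_n
\label{eqTel}
\end{equation}
for all $n\geq0$.

Let $\lambda:=\cm(f)$ and $n\geq\lambda$. By \eqref{eqSerre} and the projection formula, the natural equivariant map $I^n\otimes W\to\pi_*(J^n\otimes\pi^*W)$ is an isomorphism and $\R^a\pi_*(J^n\otimes\pi^*W)=0$ for $a>0$. So $I^n\otimes W$ and $J^n\otimes\pi^*W$ have equivariantly isomorphic higher direct images on $S$, and
$$
b_n=(-1)^n\Lef_{\wt X}(J^n\otimes\pi^*W)=\Lef_{\wt X}(M^{\otimes n}\otimes\pi^*W).
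$$
By Lemma \ref{lemM}, we may choose $\delta\geq\delta_0(f)$ so large that
\begin{equation}
(D^{\delta+1}b)_\lambda=\Lef_{\wt X}\big((1-M)^{\delta+1}\otimes M^{\otimes\lambda}\otimes\pi^*W\big)=0.
\label{eqPol}
\end{equation}
By part (a) of the theorem and Lemma \ref{lemEuler} (c), we have $\GTI(f)=\Eu_{\delta,\lambda}(\Gamma)$. Using \eqref{eqTel}, \eqref{eqPol} and Lemma \ref{lemEuler} (a), we obtain
$$
\R^\bullet f_*\big(\GTI(f)\otimes\psi^2(V)\big)=\Eu_{\delta,\lambda}(c)=b_0=\Lef_X(W).
$$
The following lemma completes the proof.
\end{proof}

\begin{lemma}\label{lemKun}
We have $\Lef_X(W)=\sum_i(-1)^i\psi^2(\R^if_*(V))$.
\end{lemma}

\begin{proof}
Let $g:X\to S$ be the structure morphism and put $H^i:=\R^if_*(V)$. Since $V$ and all the $H^i$ are flat over $S$, the K\"unneth formula \cite[\S 6.7]{EGA3} says that the map
$$
\bigoplus_{i+j=r}H^i\otimes H^j\longrightarrow\R^rg_*(W),\qquad x\otimes y\longmapsto p_1^*(x)\cup p_2^*(y)
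$$
is an isomorphism for every $r$. By the graded commutativity of the cup product, $\sigma$ sends $x\otimes y\in H^i\otimes H^j$ to $(-1)^{ij}y\otimes x$. If $i<j$, then $\sigma$ exchanges the summands $H^i\otimes H^j$ and $H^j\otimes H^i$. Both eigensheaves of their sum are then isomorphic to $H^i\otimes H^j$, so this sum contributes nothing to $\Lef_X(W)$. The summand $H^i\otimes H^i$ lies in even degree, and $\sigma$ acts on it by $(-1)^i$ times the exchange of the factors. It contributes $(-1)^i(\Sym^2(H^i)-\Lambda^2(H^i))$.
\end{proof}

\begin{rem}
The expression $\Eu_{\delta,\lambda}$ and Lemma \ref{lemEuler} (a) make sense in any $\mZ[\frac12]$-module. The same proof therefore gives the formula of Theorem \ref{theorMain} (b) in $K_0(S)[\frac12]$, provided that $\GTI(f)$ is read as $\Eu_{\delta,\cm(f)}(\Gamma)\in K_0(Y)[\frac12]$ with $\delta$ sufficiently large.
\end{rem}

\end{document}
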